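\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\title{\bf A short proof for the complement value problem\\ for non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent For a bounded Lipschitz domain $D\subset\R^d$, W.~Sun showed that the Feynman--Kac formula gives a bounded weak solution, continuous in $D$, of
$$
(\Delta+a^{\alpha}\Delta^{\alpha/2}+b\cdot\nabla+c)u+f=0\ \text{ in } D,\qquad u=g\ \text{ on } D^c,
$$
where $b,c,f$ may be unbounded and $g$ is bounded and measurable. We give a short proof under the same hypotheses. It rests on Girsanov's theorem, a penalized equation on $\R^d$ and one interior estimate, and it uses neither semi-Dirichlet forms nor two-sided heat kernel estimates. An explicit example shows that the uniqueness assertion of the original theorem is false when read literally. We prove it under a condition at $\partial D$ which the original proof uses implicitly, and which is both necessary and sufficient.

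\section{Introduction and Main Result}

Fix a bounded Lipschitz domain $D\subset\R^d$, $d\ge1$, and numbers $a>0$, $\alpha\in(0,2)$ and $p>d/2$. The data of the problem are Borel functions $c\in L^{p\vee2}(D)$, $f\in L^{2(p\vee1)}(D)$ and $g\in B_b(D^c)$, and a Borel vector field $b$, which lies in $L^{2p}(D)$ when $d\ge2$ and is bounded when $d=1$. Here $B_b$ stands for bounded Borel functions. We extend $b,c,f$ by zero to $\R^d$, and we study
\begin{equation}\label{cvp}
\begin{cases}
(\Delta+a^{\alpha}\Delta^{\alpha/2}+b\cdot\nabla+c)u+f=0&\text{in } D,\\
u=g&\text{on } D^c.
\end{cases}
\end{equation}
The operator $\Delta^{\alpha/2}$ has symbol $-|\xi|^\alpha$. Thus, with a normalizing constant $\mathcal A(d,-\alpha)>0$,
$$
a^\alpha\Delta^{\alpha/2}\phi(x)=\lim_{\varepsilon\to0}\int_{|z|>\varepsilon}(\phi(x+z)-\phi(x))j(z)\,dz,
\qquad j(z):=\frac{a^\alpha\mathcal A(d,-\alpha)}{|z|^{d+\alpha}}.
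$$

Problems with data on the complement have been treated by Hilbert space methods \cite{FKV} and by probabilistic ones \cite{ABC,GKL,ZZ}. Under the present hypotheses, (\ref{cvp}) was studied by Sun \cite{S}, who later added a distributional potential \cite{S2}. Chen and Peng consider operators with measurable diffusion coefficients, for finite jump measures in \cite{CP1} and for symmetric jump kernels in \cite{CP2}. Their exterior data are continuous on $\partial D$, and their uniqueness statements concern solutions continuous on $\overline D$.

The proof in \cite{S} identifies the underlying process with the Hunt process of a semi-Dirichlet form. It derives Green function bounds from the heat kernel estimates of Chen and Hu \cite{CH}, and obtains the regularity of boundary points from a comparison theorem of Kanda. Interior continuity, the weak equation and uniqueness then each require a separate computation. Our purpose is to show that these tools can be avoided. We solve an equation on all of $\R^d$ with a large killing rate outside $D$, and let the rate tend to infinity. A single interior $W^{1,q}$ estimate, with $q>d$, gives the continuity of the limit and the weak equation, as well as the regularity needed for uniqueness.

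Put $L_0=\Delta+a^\alpha\Delta^{\alpha/2}$ and $L=L_0+b\cdot\nabla$. For each starting point $x$, the martingale problem for $(L,C_c^\infty(\R^d))$ has exactly one solution $P_x$ \cite[Theorem 1.4]{CH}. As in \cite{S}, $X$ denotes the resulting strong Markov process, with filtration $(\mathcal F_t)$. We use this result only to identify $X$ with the Girsanov transform (\ref{gir}) below, which could also serve as its definition. For an open set $U$ and a function $V$, write
$$
\tau_U=\inf\{t>0:X_t\notin U\},\qquad e_V(t)=\exp\int_0^tV(X_s)\,ds .
$$
Let $D_n=\{x:\operatorname{dist}(x,D^c)>1/n\}$, $\tau_n=\tau_{D_n}$ and $\tau=\tau_D$. Solutions are sought in
$$
\W=\{v\in B_b(\R^d):\ v|_D\in W^{1,2}_{loc}(D)\cap C(D)\}.
$$

\begin{thm}\label{main}
There is a constant $M>0$, independent of $c,f,g$, for which the following holds whenever $\|c^+\|_{L^{p\vee1}}\le M$.

\noindent{\rm(i)} The function
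\begin{equation}\label{fk}
u(x)=E_x\Big[e_c(\tau)g(X_\tau)+\int_0^\tau e_c(s)f(X_s)\,ds\Big],\qquad x\in\R^d,
\end{equation}
belongs to $\W$ and solves {\rm(\ref{cvp})}.

\noindent{\rm(ii)} At every $z\in\partial D$ where $g$ is continuous, $\lim_{x\to z}u(x)=u(z)$.

\noindent{\rm(iii)} A solution $v\in\W$ of {\rm(\ref{cvp})} equals $u$ if and only if it attains its data along the process, in the sense that
\begin{equation}\label{bc}
\lim_{n\to\infty}v(X_{\tau_n})=g(X_\tau)\quad P_x\text{-a.s., for every }x\in D.
\end{equation}
This condition holds automatically if $v|_{\overline D}$ is continuous.
\end{thm}

The equation has the same weak meaning as in \cite{S}. That is, for all $\phi\in C_c^\infty(D)$,
\begin{multline}\label{weak}
\int_D\nabla u\cdot\nabla\phi\,dx+\frac12\int_{\R^d}\int_{\R^d}(u(x)-u(y))(\phi(x)-\phi(y))j(x-y)\,dx\,dy\\
=\int_D(b\cdot\nabla u+cu+f)\phi\,dx .
\end{multline}

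Theorem \ref{main} differs from \cite[Theorem 1.1]{S} in one respect. There, uniqueness is asserted in all of $\W$, without (\ref{bc}). That assertion is false.

\begin{exa}\label{ex}
Let $D$ be a ball, $2\alpha(p\vee1)<1$, $b=0$, $c=0$, $g=0$, and
$$
f(x)=\int_{D^c}j(x-y)\,dy,\qquad x\in D.
$$
Since $f(x)\le C\operatorname{dist}(x,D^c)^{-\alpha}$, we have $f\in L^{2(p\vee1)}(D)$. The function $v=1_D$ lies in $\W$ and vanishes on $D^c$. Its gradient vanishes in $D$, and for it the non-local term in (\ref{weak}) equals $\int_Df\phi\,dx$. So $v$ solves (\ref{cvp}). But $g$ is continuous and $v$ does not tend to $0$ at $\partial D$. Hence uniqueness in all of $\W$ contradicts (ii), which is also part of \cite[Theorem 1.1]{S}.
\end{exa}

Condition (\ref{bc}), with $g=0$, is used without mention in \cite[Section 3.3]{S}, where the limit of $v(X_{t\wedge\tau_{D_m}})$ is taken to be $v(X_t)1_{\{\tau>t\}}$. By (iii), no weaker condition singles out $u$. The corollary drawn in \cite{S} needs no correction, and it follows at once from Theorem \ref{main}.

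\begin{cor}
Let $c\le0$, and let $g$ be continuous at each point of $\partial D$. Then {\rm(\ref{cvp})} has exactly one solution in $\W$ that is continuous on $\overline D$, and it is given by {\rm(\ref{fk})}.
\end{cor}

Section 2 contains five lemmas, from which Section 3 deduces the theorem. The individual devices are known. Replacing absorption by a large killing rate is Kac's method \cite{Kac,St}. Girsanov's theorem is applied to singular drifts in the same way in \cite{CZ1,CP1}. Reduction to the whole space by a cut-off is used for the fractional Laplacian in \cite{BWZ}. Lemma \ref{ito} is a version of the It\^o--Krylov formula; see \cite{GKL} for a related use of mollifiers. The cone argument, the Feynman--Kac identities and boundary conditions along paths are classical for Brownian motion \cite{ChZ,Doob}.

\section{Some Lemmas}

Set $r=p$ if $d\ge2$ and $r=2$ if $d=1$, and let $q=2r$. Then
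$$
q>d\vee2,\qquad |b|\in L^q(D),\qquad c,f\in L^r(D).
$$
We write $\|\cdot\|_s$ for the $L^s$ norm, $s'$ for the conjugate exponent, and $\|\cdot\|_{\pm1,s}$ for the norms of $W^{1,s}=W^{1,s}(\R^d)$ and $W^{-1,s}=(W^{1,s'})^*$. Elements of $L^s(D)$ are extended by zero. Constants $C$ need not be the same at each occurrence.

For $\phi\in C_c^\infty(\R^d)$, the function $L_0\phi$ and the truncated integrals defining it are bounded by $C(1+|x|)^{-d-\alpha}$. So $\langle L_0v,\phi\rangle:=\int vL_0\phi\,dx$ defines a distribution for every $v\in L^s(\R^d)$, $1\le s\le\infty$. For $u\in\W$ the double integral in (\ref{weak}) converges absolutely. Restricting it to $|x-y|>\varepsilon$, using symmetry and letting $\varepsilon\to0$, we see that (\ref{weak}) says precisely that $(L+c)u+f=0$ as distributions in $D$.

Besides basic stochastic calculus, we use three standard facts.

\medskip\noindent
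(F1) {\it For $\lambda>0$ and $1<s<\infty$, the map $\lambda-L_0:W^{1,s}\to W^{-1,s}$ is an isomorphism. The inverses for different $s$ agree on their common domain.}

Indeed, $(1-\Delta)^{1/2}$ is an isomorphism $W^{1,s}\to L^s$ and $L^s\to W^{-1,s}$ \cite[Chapter V, \S3]{Stein}. The function $(\lambda+|\xi|^2+a^\alpha|\xi|^\alpha)/(1+|\xi|^2)$ and its reciprocal satisfy Mikhlin's condition $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{-|\beta|}$, so both are $L^s$ multipliers \cite[Chapter IV, \S3]{Stein}.

\medskip\noindent
(F2) {\it The space $W^{1,q}$ embeds in the bounded $(1-d/q)$-H\"older functions. If $m\ge1$, $1<s<\infty$ and $1/m<1/s+1/d$, then $L^m(D)$ embeds compactly in $W^{-1,s}$.}

These are Morrey's inequality and the dual form of the Rellich--Kondrachov theorem. The second statement applies to $m=r$ and to $m=p\vee1$ for all $s\in[2,q]$.

\medskip\noindent
(F3) (Khasminskii's lemma.) {\it Let $T$ be a constant or an exit time, and let $V,h\ge0$. If $\sup_xE_x\int_0^TV(X_t)\,dt\le1/2$, then}
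$$
E_x[e_V(T)]\le2,\qquad E_x\int_0^Te_V(t)h(X_t)\,dt\le2\sup_yE_y\int_0^Th(X_t)\,dt .
$$

To see this, expand $e_V$ in iterated integrals. By the Markov property, each factor $V$ costs at most $1/2$. The same proof applies to any Markov process.

\medskip
Let $Y=\sqrt2B+aS$, where $B$ is a standard Brownian motion and $S$ is an independent isotropic $\alpha$-stable process, both starting at $0$ under a probability $\mathbb P$. The generator of $Y$ is $L_0$. For $n\ge0$, put
$$
\ell_t=\int_0^t1_{D^c}(X_s)\,ds,\qquad R_nh(x)=E_x\int_0^\infty e^{-t-n\ell_t}h(X_t)\,dt .
$$

\begin{lem}\label{drift}
{\rm(1)} For $\phi\in C_b^2(\R^d)$, the process $\phi(X_t)-\int_0^tL\phi(X_s)\,ds$ is a $P_x$-martingale.

\noindent{\rm(2)} For each $t>0$ there is $C_t$ such that, for all $x$ and all measurable sets $\Lambda$ of paths on $[0,t]$,
$$
C_t^{-1}\,\mathbb P(x+Y\in\Lambda)^2\le P_x(X\in\Lambda)\le C_t\,\mathbb P(x+Y\in\Lambda)^{1/2}.
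$$

\noindent{\rm(3)} $\|R_0|h|\|_\infty\le C\|h\|_r$ for all $h\in L^r(\R^d)$.
\end{lem}

\begin{proof}
The law of $Y_t$ is the convolution of a Gaussian law with a probability measure, so it has a density bounded by $t^{-d/2}$. Hence
\begin{equation}\label{dens}
\big(\mathbb E|h(x+Y_t)|^r\big)^{1/r}\le t^{-d/q}\|h\|_r ,
\end{equation}
and the right side is integrable at $t=0$. Take $h=|b|^2$. By (F3), for each $\kappa>0$,
$$
\sup_x\mathbb E\exp\Big(\kappa\int_0^t|b|^2(x+Y_s)\,ds\Big)<\infty
$$
for small $t$, and then for all $t$ by the Markov property. Let $N_t=2^{-1/2}\int_0^tb(x+Y_s)\cdot dB_s$ and $Z=\exp(N-\langle N\rangle/2)$. By Novikov's criterion, $Z$ is a martingale. For each real $m$, the Cauchy--Schwarz inequality gives, uniformly in $x$,
\begin{equation}\label{mom}
\mathbb E Z_t^m\le\big(\mathbb E\exp((2m^2-m)\langle N\rangle_t)\big)^{1/2}\le C_{m,t}.
\end{equation}

For $\phi\in C_b^2(\R^d)$, the martingale part of $\phi(x+Y)$ has bracket $\int_0^\cdot(b\cdot\nabla\phi)(x+Y_s)\,ds$ with $N$. By Girsanov's theorem, $\phi(x+Y)-\int_0^\cdot L\phi(x+Y_s)\,ds$ is a local martingale on $[0,t]$ under $Z_t\,d\mathbb P$. It is a martingale because $\int_0^t|b|(x+Y_s)\,ds$ is integrable for this measure. These laws are consistent in $t$, so uniqueness for the martingale problem yields
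\begin{equation}\label{gir}
E_x[F(X)]=\mathbb E[Z_tF(x+Y)]
\end{equation}
for every measurable functional $F\ge0$ of the path on $[0,t]$. This proves (1). The Cauchy--Schwarz inequality and (\ref{mom}), with $m=-1$ and $m=2$, give (2). H\"older's inequality and (\ref{dens})--(\ref{gir}) give $E_x|h(X_t)|\le Ct^{-d/q}\|h\|_r$ for $t\le1$. Now (3) follows from the Markov property at integer times.
\end{proof}

\begin{lem}\label{exit}
{\rm(1)} If $U$ is bounded and open, then $E_x\int_0^{\tau_U}|h(X_t)|\,dt\le C_U\|R_0|h|\|_\infty$ for all $x\in U$ and all Borel $h$. In particular, $\tau_U<\infty$ a.s.

\noindent{\rm(2)} Almost surely, no jump of $X$ lands in a given Lebesgue null set. For $x\in D$, we have $\tau_n\uparrow\tau$ and $X_{\tau_n}\to X_\tau$ $P_x$-a.s.

\noindent{\rm(3)} If $x\in D^c$, then $\tau=0$ $P_x$-a.s. For every $x$, $P_x$-a.s., $\ell_t>0$ exactly when $t>\tau$.

\noindent{\rm(4)} If $z\in\partial D$ and $\varepsilon>0$, then $\lim_{x\to z}P_x(\tau>\varepsilon\text{ or }|X_\tau-z|>\varepsilon)=0$.
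\end{lem}

\begin{proof}
(1) By Lemma \ref{drift}(2), for $x\in U$,
$$
P_x(\tau_U\le1)\ge C_1^{-1}\mathbb P(|Y_1|>\operatorname{diam}U)^2=:\delta>0.
$$
Thus $P_x(\tau_U>k)\le(1-\delta)^k$. By the Markov property, the interval $[k,k+1]$ contributes at most $C(1-\delta)^k\|R_0|h|\|_\infty$ to the expectation.

(2) The L\'evy measure $j(z)\,dz$ is absolutely continuous. So, by the compensation formula, the expected number of jumps of $x+Y$ that land in a null set is zero. Also, $x+Y$ is quasi-left continuous. By Lemma \ref{drift}(2), the first claim follows, and $X_{\tau_n}\to X_\sigma$ a.s., where $\sigma=\lim_n\tau_n\le\tau<\infty$. Since $X_{\tau_n}\notin D_n$, we get $X_\sigma\in D^c$, and hence $\sigma=\tau$.

(3) and (4). Let $z\in D^c$. As $D$ is Lipschitz, there is an open cone $K$ with vertex $0$ such that $z+y\notin\overline D$ for all small $y\in K$. Since $\alpha<2$, $Y_t/\sqrt t$ converges in law to $\sqrt2B_1$ as $t\to0$, and so $\liminf_{t\to0}\mathbb P(Y_t\in K)>0$. By Blumenthal's zero-one law, a.s.\ $Y_{1/k}\in K$ for infinitely many $k$. Thus $z+Y$ visits the open set $\R^d\setminus\overline D$ at arbitrarily small times. It follows that, as $x\to z$, the exit time of $x+Y$ from $D$ tends to $0$ a.s., and its exit position tends to $z$. Lemma \ref{drift}(2) now gives (4).

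By the same lemma, $X$ started at $z$ visits $\R^d\setminus\overline D$ at arbitrarily small times. So $P_z$-a.s.\ $\tau=0$ and, by right continuity, $\ell_t>0$ for all $t>0$. The strong Markov property at $\tau$ gives (3).
\end{proof}

\begin{lem}\label{ito}
Let $O$ be open and $V,h\in L^r_{loc}(O)$. Let $v\in B_b(\R^d)$ satisfy $v|_O\in W^{1,q}_{loc}(O)\cap C(O)$ and $(L+V)v+h=0$ in $O$. Let $U$ be bounded and open with $\overline U\subset O$, let $x\in U$, and put $T=\tau_U$. If $\sup_{t\le T}e_V(t)$ and $\int_0^Te_V(t)|h(X_t)|\,dt$ are $P_x$-integrable, then
$$
v(x)=E_x\Big[e_V(T)v(X_T)+\int_0^Te_V(t)h(X_t)\,dt\Big].
$$
\end{lem}

\begin{proof}
Let $v_k\in C_b^2(\R^d)$ be standard mollifications of $v$. Both $Lv$ and $b\cdot\nabla v$ lie in $L^r_{loc}(O)$, hence so does $L_0v$. Since $L_0$ commutes with convolution and $\nabla v_k\to\nabla v$ in $L^q(U)$, we get $Lv_k\to Lv$ in $L^r(U)$.

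Moreover, $v_k\to v$ boundedly, everywhere on $O$ and almost everywhere on $\R^d$. The point $X_{t\wedge T}$ either lies in $\overline U$ or is reached by a jump. So $v_k(X_{t\wedge T})\to v(X_{t\wedge T})$ a.s., by Lemma \ref{exit}(2). By Lemma \ref{drift}(1) and (3), the c\`adl\`ag process
$$
v(X_{t\wedge T})-\int_0^{t\wedge T}Lv(X_s)\,ds
$$
is therefore an $L^1$ limit of martingales, and so is a martingale. Integration by parts shows that
$e_V(t\wedge T)v(X_{t\wedge T})+\int_0^{t\wedge T}e_V(s)h(X_s)\,ds$
is a local martingale. By hypothesis it is dominated by an integrable random variable. Take expectations and let $t\to\infty$.
\end{proof}

\begin{lem}\label{whole}
For each $n\ge0$, the operator $A_n=1+n1_{D^c}-L$ is an isomorphism from $W^{1,q}$ onto $W^{-1,q}$. For $h\in L^r(D)$, the continuous version of $A_n^{-1}h$ is $R_nh$.
\end{lem}

\begin{proof}
Suppose that $v\in W^{1,q}$ and $A_nv=h\in L^r(D)$. By (F2), we may take $v$ bounded and continuous. Apply Lemma \ref{ito} with $O=\R^d$ and $V=-1-n1_{D^c}$, and let $U$ run through balls increasing to $\R^d$. Since $e_V(t)\le e^{-t}$ and $R_0|h|$ is finite, we obtain $v=R_nh$. In particular, $A_n$ is injective. Now write
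$$
A_n=(1+n-L_0)-(n1_D+b\cdot\nabla).
$$
The first term is an isomorphism by (F1). The second is bounded from $W^{1,q}$ to $L^r(D)$, and hence is compact into $W^{-1,q}$ by (F2). By the Fredholm alternative, $A_n$ is an isomorphism.
\end{proof}

The last lemma is the interior estimate. In its proof the commutator of $L_0$ with a cut-off acts on the test function, so that the solution enters only through its supremum norm.

\begin{lem}\label{int}
Let $h\in L^r(D)$, and let $\W_h$ be the set of $v\in\W$ with $(1-L)v=h$ in $D$.

\noindent{\rm(1)} If $v\in\W_h$ and $\chi\in C_c^\infty(D)$, then $\chi v\in W^{1,q}$ and
$$
\|\chi v\|_{1,q}\le C_\chi(\|v\|_\infty+\|h\|_r).
$$

\noindent{\rm(2)} If $v_k\in\W_h$ are uniformly bounded and $v_k\to v$ pointwise on $\R^d$, then $v\in\W_h$.
\end{lem}

\begin{proof}
(1) Let $\phi\in C_c^\infty(\R^d)$ and $s\in[2,q]$, and write $\delta_z\phi=\phi(\cdot+z)-\phi$. The product rule for $L_0$ reads
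$$
\Gamma\phi:=L_0(\chi\phi)-\chi L_0\phi=\phi L_0\chi+2\nabla\chi\cdot\nabla\phi+\int_{\R^d}\delta_z\chi\,\delta_z\phi\,j(z)\,dz .
$$
By H\"older's inequality, $\|\delta_z\chi\,\delta_z\phi\|_1\le C(1\wedge|z|^2)\|\chi\|_{1,s}\|\phi\|_{1,s'}$. Since $(1\wedge|z|^2)j(z)$ is integrable and $L_0\chi\in L^s$, it follows that $\|\Gamma\phi\|_1\le C_\chi\|\phi\|_{1,s'}$. Put $\theta=(1-L)(\chi v)$. Testing the equation for $v$ with $\chi\phi$ gives
$$
\langle\theta,\phi\rangle=\int_D(\chi h-v\,b\cdot\nabla\chi)\phi\,dx+\int_{\R^d}v\,\Gamma\phi\,dx .
$$
Hence, by (F2),
\begin{equation}\label{theta}
\|\theta\|_{-1,s}\le C_\chi(\|v\|_\infty+\|h\|_r),\qquad 2\le s\le q .
\end{equation}

Suppose that $\chi v\in W^{1,s}$, and let $s_1\in[s,q]$ satisfy $1/s-1/s_1<1/d-1/q$. Then $b\cdot\nabla(\chi v)\in L^m(D)$ with $1/m=1/s+1/q$, and $L^m(D)\subset W^{-1,s_1}$ by (F2). So
$$
(1-L_0)(\chi v)=\theta+b\cdot\nabla(\chi v)\in W^{-1,s_1},
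$$
and $\chi v\in W^{1,s_1}$ by (F1). Since $1/d-1/q>0$, finitely many such steps lead from $s=2$ to $s=q$. Thus $\chi v=A_0^{-1}\theta$, and the estimate follows from Lemma \ref{whole} and (\ref{theta}).

(2) By (1), for each $\chi$ the sequence $\chi v_k$ is bounded in $W^{1,q}$. It is therefore equicontinuous, and it converges weakly in $W^{1,q}$ to $\chi v$. Hence $v\in\W$. For $\phi\in C_c^\infty(D)$, we pass to the limit in $\int v_k(1-L_0)\phi\,dx$ by dominated convergence, and in $\int\phi\,b\cdot\nabla v_k\,dx$ by weak convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $h\in L^r(D)$ and bounded Borel $g$, define on $\R^d$
$$
Gh(x)=E_x\int_0^\tau e^{-t}h(X_t)\,dt,\qquad Hg(x)=E_x[e^{-\tau}g(X_\tau)].
$$

\subsection{Boundedness and boundary continuity of solutions}

By Lemma \ref{exit}(1), Lemma \ref{whole} and (F2), there is $C_0$ such that, for all $h\in L^r(D)$,
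$$
\sup_{x\in D}E_x\int_0^\tau|h(X_t)|\,dt\le C\|A_0^{-1}|h|\|_{1,q}\le C_0\|h\|_{p\vee1}.
$$
Take $M=1/(2C_0)$ and assume $\|c^+\|_{p\vee1}\le M$. Then (F3) gives
\begin{equation}\label{gauge}
E_x[e_{c^+}(\tau)]\le2,\qquad E_x\int_0^\tau e_{c^+}(t)|f(X_t)|\,dt\le2C_0\|f\|_{p\vee1}.
\end{equation}
So the function $u$ in (\ref{fk}) is well defined and bounded. By Lemma \ref{exit}(3), $u=g$ on $D^c$.

We claim that
\begin{equation}\label{dec}
u=Hg+Gh,\qquad\text{where }h=(f+(c+1)u)1_D\in L^r(D).
\end{equation}
For $0\le t\le\tau$, put
$$
\xi_t=e_c(t)^{-1}\Big(e_c(\tau)g(X_\tau)+\int_t^\tau e_c(s)f(X_s)\,ds\Big).
$$
Almost surely, $\xi$ is absolutely continuous with $\xi_t'=-c(X_t)\xi_t-f(X_t)$. Integrating $(e^{-t}\xi_t)'$ over $[0,\tau]$, we find
$$
\xi_0=e^{-\tau}g(X_\tau)+\int_0^\tau e^{-t}\big(f(X_t)+(c(X_t)+1)\xi_t\big)\,dt .
$$
On $\{t<\tau\}$, the Markov property and (\ref{gauge}) give $E_x[\xi_t\mid\mathcal F_t]=u(X_t)$ and $E_x[|\xi_t|\mid\mathcal F_t]\le C$. Taking expectations and using Fubini's theorem, we obtain (\ref{dec}).

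Let $g$ be continuous at $z\in\partial D$. By Lemma \ref{exit}(4), $Hg(x)\to g(z)$ and $E_x[1-e^{-\tau}]\to0$ as $x\to z$. By Lemma \ref{drift}(3), for every $k>0$,
$$
|Gh(x)|\le kE_x[1-e^{-\tau}]+C\|h1_{\{|h|>k\}}\|_r .
$$
Letting $x\to z$ and then $k\to\infty$ shows that $Gh(x)\to0$. Together with (\ref{dec}), this proves (ii).

\subsection{Existence of solutions}

Let $h\in L^r(D)$. The penalty $n1_{D^c}$ vanishes in $D$, so $R_nh\in\W_h$ for every $n$, by Lemma \ref{whole}. We have $|R_nh|\le\|R_0|h|\|_\infty$. By Lemma \ref{exit}(3), $e^{-n\ell_t}\to1_{\{t\le\tau\}}$, and hence $R_nh\to Gh$ pointwise on $\R^d$. Lemma \ref{int}(2) gives
\begin{equation}\label{green}
Gh\in\W_h .
\end{equation}

Next consider the vector space of all $\psi\in B_b(\R^d)$ for which $H\psi\in\W_0$. If $\psi\in C_c^\infty(\R^d)$, then Lemma \ref{ito}, with $O=\R^d$, $U=D$ and $V=-1$, gives
$$
H\psi=\psi-G\big(1_D(1-L)\psi\big)
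$$
on $D$. This identity is trivial on $D^c$. By (\ref{green}), the space therefore contains $C_c^\infty(\R^d)$. By dominated convergence and Lemma \ref{int}(2), it is closed under bounded pointwise limits. By the monotone class theorem, it is all of $B_b(\R^d)$. Thus $Hg\in\W_0$.

It now follows from (\ref{dec}) that $u\in\W$ and $(1-L)u=f+(c+1)u$ in $D$. This is the equation in (\ref{cvp}), and (i) is proved.

\subsection{Uniqueness of solutions}

Let $v\in\W$ solve (\ref{cvp}), and let $x\in D$. Lemma \ref{int}(1), with $h=(f+(c+1)v)1_D$, shows that $v|_D\in W^{1,q}_{loc}(D)$. By Lemma \ref{ito} and (\ref{gauge}), for all large $n$,
$$
v(x)=E_x\Big[e_c(\tau_n)v(X_{\tau_n})+\int_0^{\tau_n}e_c(t)f(X_t)\,dt\Big].
$$
Suppose that (\ref{bc}) holds. Since $\tau_n\uparrow\tau$, the right side tends to $u(x)$ by (\ref{gauge}) and dominated convergence. Hence $v=u$.

Conversely, we check that $u$ satisfies (\ref{bc}). By the strong Markov property,
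$$
e_c(\tau_n)u(X_{\tau_n})+\int_0^{\tau_n}e_c(t)f(X_t)\,dt=E_x[\xi_0\mid\mathcal F_{\tau_n}].
$$
By Lemma \ref{exit}(2), $\xi_0$ is measurable with respect to $\bigvee_n\mathcal F_{\tau_n}$, up to null sets. So this martingale converges a.s.\ to $\xi_0$. Since $e_c(\tau_n)\to e_c(\tau)\in(0,\infty)$, we conclude that $u(X_{\tau_n})\to g(X_\tau)$.

Finally, let $v$ be a solution with $v|_{\overline D}$ continuous. On paths with $\tau_n=\tau$ for some $n$, the limit in (\ref{bc}) holds because $v=g$ on $D^c$. On almost all other paths, $X_{\tau_n}\in D$ and $X_{\tau_n}\to X_\tau\in\partial D$, so it holds by continuity. This proves (iii).\qed

\end{document}
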